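# Cylinders touching a ball: upper bounds without computer certificates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R_N$ be the largest common radius of $N$ non-overlapping infinite cylinders touching the unit ball. Glazyrin recently bounded $R_N$ for $N=6,7,9,\dots,19$ using computer-verified certificates. We give a short geometric proof of all thirteen bounds, each with a better constant. For example, $R_6<1.197$ and $R_7<0.957$. The only numerical work is to evaluate one elementary function at three points for each $N$. In particular, we obtain a proof of Kuperberg's six-cylinder conjecture that can be checked by hand.

## 1. Introduction

Kuperberg [K] asked for the values of $R_N$. He conjectured that $R_7<1$, that is, that seven non-overlapping unit cylinders cannot touch a unit ball. Heppes and Szabó [HS], Braß and Wenk [BW], and Yardımcı [Y] obtained upper bounds by area arguments, but these did not settle the conjecture.

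Matić and Radoičić [MR] proved the conjecture by a computer verification of 2,954,984 cases. With Spomer [MRS], they proved $R_4=1+\sqrt2$ and gave computer-assisted bounds for $R_5$ and $R_8$. For $N=6,7,9,\dots,19$, the best previous bounds are those of Glazyrin [G, Theorem 1]. We prove these in a stronger form.

**Theorem 1.** *The following strict upper bounds for $R_N$ hold.*

| $N$ | [G] | this paper |
|---|---|---|
| 6 | 1.252 | **1.197** |
| 7 | 0.9978 | **0.957** |
| 9 | 0.726 | **0.692** |
| 10 | 0.642 | **0.614** |
| 11 | 0.577 | **0.554** |
| 12 | 0.526 | **0.508** |
| 13 | 0.483 | **0.470** |
| 14 | 0.448 | **0.438** |
| 15 | 0.418 | **0.413** |
| 16 | 0.392 | **0.390** |
| 17 | 0.370 | **0.366** |
| 18 | 0.350 | **0.3496** |
| 19 | 0.3327 | **0.3326** |

**What is new.** Glazyrin assigns a spherical quadrilateral to each cylinder. He needs three properties: no three quadrilaterals meet, their differences are connected, and their pairwise overlaps are small. The last two are verified by computer for each $N$, by subdividing the three-dimensional space of relative positions of two cylinders.

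We use whole lunes instead. The overlap of two lunes lies in a single spherical triangle, whose area we bound directly (Lemma 3). We then show that only the overlaps along the edges of a planar graph need to be subtracted (Lemma 4). This holds even when three lunes meet or one lune cuts another in two. Thus the first two properties are not needed, and no search over configurations remains.

**Credit.** Comparing areas on a sphere goes back to [HS] and [BW]. The idea of allowing overlaps and counting them by Euler's formula is from [G], as are the angles $\theta,\varphi$ in Section 4. Section 5 uses the standard star-shapedness argument for additively weighted Voronoi cells. Its graph is a variant of a planar support, in the sense of [RR]. No result of these papers is used in the proof.

## 2. The main inequality

Fix angles $0<\varepsilon<\alpha$ with $\alpha+\varepsilon<\pi/2$, and put
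$$
\beta=\alpha+\varepsilon,\qquad \gamma=\alpha-\varepsilon,\qquad
K=\frac{\cos^2\gamma}{\cos^2\beta}-\frac{\sin^2\gamma}{\sin^2\beta}>0 .
$$
Define $\theta_0\in(\beta,\pi/2)$ by $\tan\theta_0=\tan^2\beta/\tan\gamma$, and let $\sigma_0=\sin\theta_0$. For $\sigma_0\le\sigma\le1$, let
$$
g(\sigma)=\sqrt{K(\sigma^2-\sin^2\beta)}-\sin\bigl(\beta-\arcsin(2\sin\alpha-\sigma)\bigr).
$$

**Theorem 2.** *Suppose that $g\ge0$ on $[\sigma_0,1]$. If $N\ge3$ lines tangent to the unit sphere have pairwise distances at least $2\sin\alpha$, then*
$$
N\alpha-(2N-6)\varepsilon\le\pi .
$$

**Proof of Theorem 1 from Theorem 2.** Scale a packing of cylinders of radius $r$ by $1/(1+r)$. The axes become tangent lines of the unit sphere with pairwise distances at least $2r/(1+r)$. This is at least $2\sin\alpha$ when
$$
r\ge r_\alpha:=\frac{\sin\alpha}{1-\sin\alpha}.
$$
Use the parameters below, where $\sigma_1=(1+\sigma_0)/2$. The angles are in degrees and are exact. The other entries are accurate to one unit in the last place.

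| $N$ | $\alpha$ | $\varepsilon$ | $N\alpha-(2N-6)\varepsilon$ | $r_\alpha$ | $\sigma_0$ | $g(\sigma_0)$ | $g(\sigma_1)$ | $g(1)$ |
|---|---|---|---|---|---|---|---|---|
| 6 | 33.01 | 3 | 180.06 | 1.19676 | .6749 | .0158 | .0225 | .0125 |
| 7 | 29.26 | 3.1 | 180.02 | .95608 | .6329 | .0154 | .0217 | .0129 |
| 9 | 24.14 | 3.1 | 180.06 | .69196 | .5674 | .0136 | .0168 | .0084 |
| 10 | 22.35 | 3.1 | 180.10 | .61359 | .5441 | .0130 | .0155 | .0079 |
| 11 | 20.88 | 3.1 | 180.08 | .55379 | .5251 | .0125 | .0147 | .0082 |
| 12 | 19.66 | 3.1 | 180.12 | .50702 | .5094 | .0121 | .0141 | .0090 |
| 13 | 18.62 | 3.1 | 180.06 | .46905 | .4961 | .0118 | .0139 | .0100 |
| 14 | 17.73 | 3.1 | 180.02 | .43788 | .4850 | .0115 | .0138 | .0112 |
| 15 | 16.97 | 3.1 | 180.15 | .41217 | .4756 | .0113 | .0138 | .0126 |
| 16 | 16.29 | 3.1 | 180.04 | .38985 | .4673 | .0111 | .0139 | .0140 |
| 17 | 15.53 | 3 | 180.01 | .36564 | .4511 | .0101 | .0105 | .0089 |
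| 18 | 15.01 | 3 | 180.18 | .34951 | .4450 | .0100 | .0107 | .0103 |
| 19 | 14.45 | 2.95 | 180.15 | .33251 | .4347 | .0094 | .0092 | .0085 |

These three values of $g$ suffice. With $\tau=2\sin\alpha-\sigma$, we have
$$
g(\sigma)=\sqrt{K(\sigma^2-\sin^2\beta)}-\sin\beta\,\sqrt{1-\tau^2}+\tau\cos\beta .
$$
The first term is concave, and in every row $|\tau|\le0.501$ on $[\sigma_0,1]$. Hence
$$
g''\le\frac{\sin\beta}{(1-\tau^2)^{3/2}}\le\frac{\sin\beta}{0.648}.
$$
So on each half of $[\sigma_0,1]$, the function $g$ falls below its chord by at most
$$
\frac18\Bigl(\frac{1-\sigma_0}{2}\Bigr)^2\frac{\sin\beta}{0.648}
\le\frac{\sin\beta\,(1-\sin\beta)^2}{32\cdot0.648}
\le\frac{4/27}{32\cdot0.648}<0.0072 .
$$
All tabulated values of $g$ exceed $0.0072$, so $g>0$ on $[\sigma_0,1]$. The fourth column exceeds $180^\circ$, so Theorem 2 excludes every $r\ge r_\alpha$. Each $r_\alpha$ is smaller than the bound stated in Theorem 1. ∎

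The rest of the paper proves Theorem 2.

## 3. Lunes and their inscribed caps

We write $d$ for distance on the unit sphere $\mathbb S^2$. An *arc* is a great-circle arc. The *shadow* of a set is its central projection to $\mathbb S^2$.

Write the lines as $L_i=\{p_i+tu_i:t\in\mathbb R\}$, where $p_i,u_i,n_i$ is an orthonormal basis. Put
$$
a_i^\pm=\sin\beta\,p_i\pm\cos\beta\,n_i,\qquad
Q_i=\{x\in\mathbb S^2: a_i^+\cdot x>0,\ a_i^-\cdot x>0\}.
$$
Then $Q_i$ is a convex open lune of angle $2\beta$ and area $4\beta$. It is the shadow of the open cylinder of radius $\sin\beta$ about $L_i$.

Let $D_i(t)$ be the shadow of the open ball of radius $\sin\beta$ about $p_i+tu_i$. This is an open cap touching both sides of $Q_i$. Its radius, $\arcsin(\sin\beta/\sqrt{1+t^2})$, decreases to $0$ as $|t|$ grows. The caps $D_i(t)$ have union $Q_i$. For $t\ne0$, the *tail* of $D_i(t)$ is $\bigcup_{\lambda\ge1}D_i(\lambda t)$.

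We need three elementary facts.

**(C1)** *For a unit vector $a$, the cap $D_i(t)$ lies in $\{a\cdot x>0\}$ if and only if $a\cdot(p_i+tu_i)\ge\sin\beta$.*

This is the condition for the ball to lie in the half-space.

**(C2)** *If $D_i(t)\subset D_j(t')$ and $(i,t)\ne(j,t')$, then $|t'|<|t|$ and $i\ne j$.*

Equal caps would give $p_i+tu_i=p_j+t'u_j$, which is impossible. So the inclusion is strict and $|t'|<|t|$. Strictly nested caps share at most one boundary point, so they cannot both be inscribed in the same lune.

**(C3)** *If $t'\le t\le t''$, then every path in $Q_i$ from $D_i(t')$ to $D_i(t'')$ meets $D_i(t)$.*

For each $x$, the set $\{s:x\in D_i(s)\}$ is an interval, because the distance from $p_i+su_i$ to the ray through $x$ is convex in $s$. So the open sets $\bigcup_{s\le t}D_i(s)$ and $\bigcup_{s\ge t}D_i(s)$, which cover $Q_i$, intersect exactly in $D_i(t)$.

## 4. Two lunes

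**Lemma 3.** *For each pair $i\neq j$ there is a set $T_{ij}=T_{ji}$ of area at most $4\varepsilon$ with the following properties.*

1. *It contains $Q_i\cap Q_j$.*
2. *If a cap $D_i(t)$ or $D_j(t)$, with $t\ne0$, lies in $Q_i\cap Q_j$, then $T_{ij}$ contains its tail.*

**Proof.** Call the pair $1,2$. Choose a unit vector $\nu$ perpendicular to both lines with $\nu\cdot(p_1-p_2)=\operatorname{dist}(L_1,L_2)$. After changing the signs of $n_1,n_2$ if necessary,
$$
\nu=\sin\theta\,p_1+\cos\theta\,n_1,\qquad
-\nu=\sin\varphi\,p_2+\cos\varphi\,n_2,
$$
with $\theta,\varphi\in[-\pi/2,\pi/2]$. By symmetry we may assume $\theta\ge\varphi$. The distance condition says that $\sin\theta+\sin\varphi\ge2\sin\alpha$. The left side equals $2\sin\frac{\theta+\varphi}2\cos\frac{\theta-\varphi}2$, so $\theta+\varphi\ge2\alpha=\beta+\gamma$. Thus
$$
\theta\ge\alpha,\qquad \beta-\varphi\le\theta-\gamma<\pi/2. \tag{1}
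$$
Abbreviate $a^\pm=a_1^\pm$. Then
$$
\sin2\beta\;\nu=\sin(\theta+\beta)\,a^++\sin(\theta-\beta)\,a^- . \tag{2}
$$

If $\varphi\ge\beta$, then (2) and its analogue for $-\nu$ show that $\nu\cdot x$ is positive on $Q_1$ and negative on $Q_2$. In this case take $T_{12}=\emptyset$.

Otherwise put $m=-a_2^+$ and $e=d(m,\nu)=\beta-\varphi>0$, and define
$$
T_{12}=Q_1\cap\{a_2^+\cdot x>0\}.
$$
This set contains $Q_1\cap Q_2$.

*Tails.* We use the fact that a linear inequality in $t$ which fails at $0$ and holds at $t$ also holds at $\lambda t$ for all $\lambda\ge1$.

By (C1), the inclusion $D_1(t)\subset T_{12}$ is equivalent to $a_2^+\cdot(p_1+tu_1)\ge\sin\beta$. By (1), we have $d(m,p_1)\le e+\pi/2-\theta<\pi/2$. So $a_2^+\cdot p_1<0$, and the inequality fails at $t=0$. This proves property 2 for caps of $Q_1$.

Again by (C1), the inclusion $D_2(t)\subset Q_1$ means that both functions $\ell^\pm(t)=a^\pm\cdot(p_2+tu_2-p_1)$ are nonnegative. This fails at $t=0$, where their sum is $2\sin\beta\,(p_1\cdot p_2-1)<0$. By (2),
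$$
\sin(\theta+\beta)\,\ell^+(t)+\sin(\theta-\beta)\,\ell^-(t)<0\qquad\text{for all }t.
$$
If $\theta\ge\beta$, the inclusion therefore never holds. If $\theta<\beta$, it is equivalent to the single inequality $\ell^+(t)\ge0$. This proves property 2 for caps of $Q_2$.

*Area.* For $y\in\mathbb S^2$, define $A(y)$ and $B(y)$ by
$$
A\pm B=\pi/2-d(y,a^\pm).
$$
Since $d(a^+,a^-)=\pi-2\beta$, the triangle inequality gives $|B|\le\pi/2-\beta$. The set $T_{12}$ is a spherical triangle with angles $2\beta$, $d(m,a^+)$ and $d(m,a^-)$. Its area is therefore $2\beta-2A(m)$, and by continuity this also holds in degenerate cases. Since $2\beta-2\gamma=4\varepsilon$, we must show that $A(m)\ge\gamma$.

Suppose not. We have $A(\nu)=\min(\theta,\beta)>\gamma$. So some point $y$ strictly between $\nu$ and $m$ has $A(y)=\gamma$, and it satisfies $y\cdot\nu>\cos e$. Substituting $y\cdot a^\pm=\sin(\gamma\pm B)$ into (2) gives
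$$
y\cdot\nu=X\cos B+Y\sin B,\qquad
X=\frac{\sin\gamma\sin\theta}{\sin\beta},\quad
Y=\frac{\cos\gamma\cos\theta}{\cos\beta}.
$$

If $\theta\le\theta_0$, then $Y/X\ge\cot\beta$, so this expression increases with $B$ on $|B|\le\pi/2-\beta$. By (1),
$$
y\cdot\nu\le X\sin\beta+Y\cos\beta=\cos(\theta-\gamma)\le\cos e,
$$
a contradiction.

If $\theta>\theta_0$, put $\sigma=\sin\theta$ and $\varphi_*=\arcsin(2\sin\alpha-\sigma)\le\varphi$. The argument for (1) also applies to $\varphi_*$, so $0<e\le\beta-\varphi_*<\pi/2$. The Cauchy–Schwarz inequality and $g(\sigma)\ge0$ now give
$$
(y\cdot\nu)^2\le X^2+Y^2=1-K(\sigma^2-\sin^2\beta)\le\cos^2(\beta-\varphi_*)\le\cos^2e,
$$
again a contradiction. ∎

## 5. A planar graph accounts for all overlaps

**Lemma 4.** *There is a simple planar graph $G$ on $\{1,\dots,N\}$ such that, for almost every $x\in\mathbb S^2$,*
$$
\#\{i:x\in Q_i\}\le1+\#\{ij\in E(G):x\in T_{ij}\}. \tag{3}
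$$

Theorem 2 follows at once. By Euler's formula, $G$ has at most $3N-6$ edges. Integrating (3) gives
$$
4N\beta\le4\pi+(3N-6)\,4\varepsilon,
$$
which is $N\alpha-(2N-6)\varepsilon\le\pi$.

**Proof of Lemma 4.** We grow each lune from its middle and stop an end when another lune swallows it. Then we assign each covered point to the lune in which it lies deepest. The graph $G$ records which of the resulting regions are adjacent.

*Step 1: growth.* Each lune has two branches, $t\ge0$ and $t\le0$. Let all $2N$ branches draw their caps $D_i(t)$ simultaneously, with $|t|$ as time. A branch stops the first time that the cap it draws lies in a drawn cap of another lune. Containment is a closed condition, so this first time exists if the event occurs at all. By (C2), it is positive.

Call the last cap of a stopped branch an *end cap*, and call all other drawn caps *inner*. By (C2), a cap can lie only in caps from earlier times. Hence an inner cap lies in no other drawn cap. There are finitely many end caps, so each of them lies in an inner cap.

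*Step 2: depth.* For a cap $D$ with centre $c$ and radius $\rho$, put $f_D(x)=\rho-d(c,x)$. For two of our caps, $D\subset D'$ is equivalent to $f_{D'}(c)\ge\rho$, and it implies $f_D\le f_{D'}$ everywhere.

Let $F_i$ be the supremum of $f_D$ over the drawn caps of lune $i$, and let $F=\max_iF_i$. These functions are 1-Lipschitz. Positive suprema are attained, because the radii tend to $0$.

Let $U=\{F>0\}$. Say that an inner cap $D$ *serves* a point $x\in U$ if $f_D(x)=F(x)$. Every point of $U$ is served. The centre of an inner cap is served by that cap alone. By continuity,
$$
F(c)=F_i(c)=\rho \tag{4}
$$
for every drawn cap of lune $i$ with centre $c$ and radius $\rho$, including the end caps.

We claim:

> $(*)$ If $D$ serves $x$, then every point $y\ne x$ of the arc from the centre $c$ of $D$ to $x$ is served by $D$ alone.

Indeed, $F(y)\le F(x)+d(x,y)=f_D(y)$, so $D$ serves $y$. Suppose that $D'$, with centre $c'$, also serves $y$. Then
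$$
F(x)\ge f_{D'}(x)\ge f_{D'}(y)-d(x,y)=F(x).
$$
Equality forces $c$ and $c'$ to lie on the same geodesic ray from $x$, and the two radii to differ by $d(c,c')$. So the caps are nested. Both are inner, so $D=D'$.

*Step 3: the graph.* Colour each $x\in U$ by the least $i$ such that a cap of lune $i$ serves $x$. The centres of the inner caps of lune $i$ form an arc of colour $i$. By $(*)$, any two points of colour $i$ are therefore joined by at most three arcs of that colour.

Join $i\ne j$ in $G$ if some arc has one endpoint of colour $j$ and all its other points of colour $i$, or vice versa.

To see that $G$ is planar, choose one such arc for each edge. For each $i$, connect $p_i$ to all the chosen endpoints of colour $i$ by arcs of colour $i$. After subdivision at their intersections, these finitely many arcs form a graph embedded in the sphere. The vertices of each colour span a connected subgraph. Contracting these subgraphs gives a planar graph containing $G$.

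*Step 4: three properties of $G$.*

**(a)** *Each end cap of lune $i$ lies in an inner cap of a lune $j$ adjacent to $i$.*

Let $j$ be the colour of its centre $c$. By (4), a cap of lune $j$ serving $c$ contains the end cap. Thus $j\ne i$ by (C2). The arc of centres of lune $i$ ends at $c$, so $ij$ is an edge. We fix one such containing cap for each end cap.

**(b)** *For $y\in U$, the set $M(y)=\{i:F_i(y)=F(y)\}$ spans a connected subgraph.*

Let $i\in M(y)$. If a cap of lune $i$ serves $y$, then by $(*)$ the index $i$ equals, or is adjacent to, the colour of $y$. Otherwise $F_i(y)$ is attained by an end cap. By (a), $i$ is then adjacent to a lune one of whose caps serves $y$.

**(c)** *For $x\in U$, the set $J(x)=\{i:F_i(x)>0\}$ spans a connected subgraph.*

Let $Z=\{y:F(y)>d(x,y)\}$. Since $F$ is 1-Lipschitz, $Z$ is star-shaped about $x$, and hence connected. Moreover,
$$
J(x)=\bigcup_{y\in Z}M(y).
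$$
The inclusion $\supset$ holds because each $F_i$ is 1-Lipschitz. For $\subset$, take $y$ to be the centre of a drawn cap of lune $i$ containing $x$, and use (4).

Suppose that $J(x)$ splits into two nonempty parts with no edge between them. By (b), each $M(y)$ with $y\in Z$ lies in one part. The closed sets $\{F_i=F\}$, grouped by part, then split $Z$ into two disjoint nonempty relatively closed sets. This is impossible.

*Step 5: counting.* Fix $x\in\mathbb S^2$, with $J(x)=\emptyset$ if $x\notin U$. By (c), there are at least $|J(x)|-1$ edges $ij$ with both ends in $J(x)$. Each satisfies $x\in Q_i\cap Q_j\subset T_{ij}$.

Now suppose that $x\in Q_i$ but $i\notin J(x)$. Then $x$ lies in the tail of an end cap $E_i$ of lune $i$. By (a), $E_i$ lies in an inner cap $C_j$ of an adjacent lune $j$. Lemma 3 gives $x\in T_{ij}$. Assign the edge $ij$ to $i$. It is not among the edges already counted, because $i\notin J(x)$.

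This proves (3) unless some edge $ij$ is assigned to both of its ends. In that case $E_i\subset C_j$ and $E_j\subset C_i$, and $x$ lies in none of these four caps. By (C3) and the convexity of $Q_i$, the point $x$ is at least as close to $E_i$ as to $C_i$. The same holds for $j$. Hence
$$
f_{C_i}(x)\le f_{E_i}(x)\le f_{C_j}(x)\le f_{E_j}(x)\le f_{C_i}(x),
$$
so $f_{E_i}(x)=f_{C_j}(x)$. The caps $E_i$ and $C_j$ are strictly nested, so this equality forces their centres to be distinct and $x$ to lie on the great circle through them. There are at most $2N$ such circles, one for each end cap, and (3) holds outside them. ∎

This completes the proofs of Theorems 2 and 1.

## References

[BW] P. Braß and C. Wenk, *On the number of cylinders touching a ball*, Geom. Dedicata 81 (2000), 281–284.

[G] A. Glazyrin, *Upper bounds for packings of cylinders around the unit sphere*, arXiv:2611.00251 (2026).

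[HS] A. Heppes and L. Szabó, *On the number of cylinders touching a ball*, Geom. Dedicata 40 (1991), 111–116.

[K] W. Kuperberg, *Problem 3.3*, DIMACS report on the Workshop on Polytopes and Convex Sets, Rutgers University, 1990.

[MR] I. Matić and R. Radoičić, *A computer-assisted proof of Kuperberg's six-cylinder conjecture*, arXiv:2607.24691 (2026).

[MRS] I. Matić, R. Radoičić and A. Spomer, *Insertion and expansion of cylinders around the unit ball*, arXiv:2610.13972 (2026).

[RR] R. Raman and S. Ray, *Constructing planar support for non-piercing regions*, Discrete Comput. Geom. 64 (2020), 1098–1122.

[Y] O. Yardımcı, *On the number of cylinders touching a sphere*, PhD dissertation, Auburn University, 2019.
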